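\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathsf d}
\newcommand{\rHC}{\overline{HC}}

\title{Hochschild homology and cohomology of down-up algebras\\ with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hochschild homology, the Hochschild cohomology and the cyclic homology of every down-up algebra $A(\alpha,\beta,\gamma)$ over a field of characteristic zero. The homogeneous algebras that are generic or $3$-Calabi-Yau were treated by Chouhy, Herscovich and Solotar. In the noetherian case we reduce the problem to the study of an affine map of the plane and of the orbit of a line under it. The non noetherian case is settled by a filtration argument.
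\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 16E40, 16E05, 16W50.

\noindent\textbf{Keywords:} Down-up algebra, Hochschild homology, Hochschild cohomology, cyclic homology.

\section{Introduction}

Down-up algebras were introduced by G. Benkart and T. Roby \cite{BR98} as a model for the raising and lowering operators of a differential poset. Let $\KK$ be a field of characteristic $0$. For $\alpha,\beta,\gamma\in\KK$, the algebra $A=A(\alpha,\beta,\gamma)$ has generators $u,d$ and relations
\begin{equation}\label{eq:rel}
d^2u=\alpha\,dud+\beta\,ud^2+\gamma d,\qquad du^2=\alpha\,udu+\beta\,u^2d+\gamma u .
\end{equation}
For $\gamma\neq0$, the algebras $A(2,-1,\gamma)$ and $A(0,1,\gamma)$ are the enveloping algebras of $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$, respectively.

For all parameters, the monomials
\begin{equation}\label{eq:pbw}
u^i(du)^jd^k,\qquad i,j,k\geq0,
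\end{equation}
form a basis of $A$ \cite{BR98}. By a theorem of E. Kirkman, I. Musson and D. Passman \cite{KMP99}, $A$ is noetherian exactly when $\beta\neq0$. In that case $ud$ and $du$ generate a polynomial ring in two variables, over which $A$ is a generalized Weyl algebra.

Let $r_1,r_2$ be the roots of $X^2-\alpha X-\beta$. S. Chouhy, E. Herscovich and A. Solotar \cite{CHS} studied the Hochschild homology and cohomology of $A$ for two families, both with $\gamma=0$:
\begin{itemize}
\item[(F1)] $r_1$ and $r_2$ are multiplicatively independent;
\item[(F2)] $\beta=-1$, that is, $A$ is $3$-Calabi-Yau.
\end{itemize}
They left the remaining cases open. To our knowledge, what is known beyond these families concerns particular degrees, particular algebras or related algebras. The centre is described in \cite{Ku01,Zh99}, the derivations of some localizations in \cite{Ta15}, and the example $A(0,1,0)$ is considered in \cite{Ne}. The papers \cite{IU,IM} deal with the finite dimensional Beilinson algebras attached to $A(\alpha,\beta,0)$. Generalized Weyl algebras over $\KK[h]$ are treated in \cite{FSS,SSV}, some iterated skew polynomial rings in \cite{GG}, and homological smoothness over $\KK[z_1,z_2]$ in \cite{Liu}.

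In this article we remove all restrictions on $(\alpha,\beta,\gamma)$. For $\gamma=0$ we give the Hilbert series of all the homology and cohomology spaces. For $\gamma\neq0$ only a grading by $\ZZ$ is available, and we determine each homogeneous component. We do not consider the cup product or the Gerstenhaber bracket.

Our starting point, as in \cite{CHS}, is the bimodule resolution of \cite{CS15}. The decomposition by weight follows \cite{FSS,SSV}. We also use the well-known embedding of a generalized Weyl algebra in a skew Laurent ring, which A. Kaygun \cite{Ka} applied to the homology of localizations. Here it gives the (co)homology of $A$ itself in all nonzero weights. In weight zero we show that the Hochschild complexes split into three complexes with two terms each.

Section \ref{sec:main} fixes the notation and states the results. The splitting is proved in Section \ref{sec:zero}. Sections \ref{sec:noeth} and \ref{sec:non} treat the cases $\beta\neq0$ and $\beta=0$, and Section \ref{sec:cyclic} deals with cyclic homology.

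\section{Main results}\label{sec:main}

All the invariants below commute with extension of scalars, so we assume that $\KK$ is algebraically closed. The \emph{special} grading $A=\bigoplus_{k\in\ZZ}A_k$ places $u$ in degree $1$ and $d$ in degree $-1$. If $\gamma=0$ there is also the \emph{usual} grading, with $u$ and $d$ in degree $1$. We write $M(t)$ for the Hilbert series of $M$ in the usual grading; thus $A(t)=(1-t)^{-2}(1-t^2)^{-1}$. The anti-automorphism that exchanges $u$ and $d$ identifies the components of special degrees $k$ and $-k$ in (co)homology, and it preserves usual degrees.

By \cite{CS15}, $A$ has a free bimodule resolution
\begin{equation}\label{eq:res}
0\to A\otimes\langle d^2u^2\rangle\otimes A\to A\otimes\langle d^2u,du^2\rangle\otimes A\to A\otimes\langle d,u\rangle\otimes A\to A\otimes A .
\end{equation}
The first differential sends $1\otimes v\otimes1$ to $v\otimes1-1\otimes v$. The second is obtained by applying $v_1\cdots v_n\mapsto\sum_i v_1\cdots v_{i-1}\otimes v_i\otimes v_{i+1}\cdots v_n$ to the relations. The third sends the generator to
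\[
d\otimes du^2\otimes1+\beta\otimes du^2\otimes d-1\otimes d^2u\otimes u-\beta u\otimes d^2u\otimes1 .
\]
In particular, $HH_i(A)=HH^i(A)=0$ for $i\geq4$.

Put $x=ud$ and $y=du$. If $\beta\neq0$, let $\sigma$ be the automorphism of $R=\KK[x,y]$ given by
\begin{equation}\label{eq:sigma}
\sigma(x)=y,\qquad\sigma(y)=\alpha y+\beta x+\gamma .
\end{equation}
To treat homology and cohomology together, we let $(\cH_i,\mu)$ stand for either of the following.
\begin{itemize}
\item[(H)] $\cH_i=HH_i(A)$ and $\mu=1$.
\item[(C)] $\cH_i=HH^{3-i}(A)$ and $\mu=-\beta=r_1r_2$, \emph{provided that} $\beta\neq0$. If $\gamma=0$ we raise usual degrees by $4$, so that $\cH_i(t)=t^4HH^{3-i}(A)(t)$.
\end{itemize}
The component of special degree $k$ of $\cH_i$ is denoted by $\cH_{i,k}$.

Let $S_0=\{r_1,r_2\}$, taken \emph{without multiplicity}, and let $S_k=\{\zeta\in S_0:\zeta^k=1\}$ for $k\geq1$. For $k\geq0$ and $\nu\in\KK^\times$ define
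\[
\varepsilon_k(\nu)=\sum t^{2\sum_\zeta n_\zeta},\qquad\text{summed over the }(n_\zeta)\in\NN_0^{S_k}\text{ such that }\prod_\zeta\zeta^{n_\zeta}=\nu .
\]
For $k\geq1$, let $\Omega_k$ be the algebra of polynomial differential forms in variables $z_\zeta$, $\zeta\in S_k$. We give $z_\zeta$ and $\dd z_\zeta$ usual degree $2$, and let $\sigma$ multiply both by $\zeta$. Let $W_{k,i}$ be the $\mu$-eigenspace of $\sigma$ on the $i$-forms. It has a basis of monomials, and
\[
W_{k,i}(t)=t^{2i}\sum_{I\subseteq S_k,\ |I|=i}\varepsilon_k\Big(\mu\prod_{\zeta\in I}\zeta^{-1}\Big).
\]

\begin{theorem}\label{thm:graded}
Let $A=A(\alpha,\beta,0)$. Put $\kappa=t^{2m}\varepsilon_0(\mu/r_1^m)$ if $\beta\neq0$ and $r_1/r_2$ has finite order $m\geq2$, and $\kappa=0$ otherwise. Put $\lambda=t^4\varepsilon_0(\mu/(r_1r_2))$ if $\beta\neq0$, and $\lambda=0$ otherwise. Define
\begin{gather*}
\chi_0=\frac{t^2}{1-t^2}+\kappa+2\sum_{k\geq1}t^kW_{k,0}(t),\\
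\chi_1=\kappa+\lambda+2\sum_{k\geq1}t^kW_{k,1}(t),\qquad
\chi_2=\lambda+2\sum_{k\geq1}t^kW_{k,2}(t).
\end{gather*}
\begin{enumerate}
\item In both cases (H) and (C),
\[
\cH_0(t)=1+\chi_0,\qquad\cH_1(t)=\chi_0+\chi_1,\qquad\cH_2(t)=\chi_1+\chi_2,\qquad\cH_3(t)=\chi_2 .
\]
\item Suppose that $\beta=0\neq\alpha$. Let $n$ be the order of $\alpha$, and read $t^n$ as $0$ if $n=\infty$. Then
\begin{align*}
HH^0(A)(t)&=\frac1{1-t^{2n}},\\
HH^1(A)(t)&=\frac2{1-t^{2n}}+\frac{2t^n}{(1-t^n)(1-t^2)},\\
HH^2(A)(t)&=HH^1(A)(t)+HH^3(A)(t)-HH^0(A)(t)-t^{-4},\\
HH^3(A)(t)&=\frac1{t^4(1-t^2)}+\frac2{t(1-t)(1-t^2)} .
\end{align*}
\item If $\alpha=\beta=0$, the series of $HH^0(A),\dots,HH^3(A)$ are
\[
1,\qquad1+A(t),\qquad(1+t^{-2})A(t),\qquad t^{-4}+t^{-2}A(t).
\]
\end{enumerate}
\end{theorem}

All these series are rational, because $S_k$ is periodic in $k\geq1$ and $\varepsilon_k(\nu)$ counts the nonnegative points in a coset of a lattice.

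For the family (F1) we recover the series of \cite{CHS}. For (F2) our formulas correct two points in Theorem 2.1 of the arXiv version of that paper; we have not compared with the journal version. If $r_1$ is not a root of unity, we obtain $HH_3(A)(t)=t^4/(1-t^4)$ rather than $t^4/(1-t^8)$. Indeed, $(y-r_1x)(y-r_2x)$ is central of degree $4$. If $r_1$ has order $n\geq3$, we obtain
\[
HH_3(A)(t)=\frac{t^4(1+t^{2n})}{(1-t^4)(1-t^n)^2}.
\]
The factor $1+t^{2n}$ is missing there, both in this series and in the auxiliary series $f_n$, although it is present in the bases given in that paper.

We turn to $\gamma\neq0$. For $\beta\neq0$ consider the following operators on $R$, and their kernels $P_j=\Ker T_j$:
\begin{equation}\label{eq:T}
T_0=\sigma-\mu,\qquad T_1=(r_1\sigma-\mu)(r_2\sigma-\mu),\qquad T_2=r_1r_2\sigma-\mu .
\end{equation}
Explicit bases of the $P_j$ are listed in Lemma \ref{lem:normal}. If $\alpha+\beta\neq1$, put $c=\gamma/(1-\alpha-\beta)$. Then $P_j$ is graded by the degree in $x-c$ and $y-c$, and we let $J_j$ be the set of degrees that occur in it.

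\begin{theorem}\label{thm:nongraded}
Let $A=A(\alpha,\beta,\gamma)$ with $\gamma\neq0$. For $k\geq1$, the space $\cH_{i,\pm k}$ vanishes if $\alpha+\beta=1$, and it is isomorphic to $W_{k,i}\oplus W_{k,i-1}$ otherwise. The remaining spaces are as follows.
\begin{enumerate}
\item If $\beta\neq0$, $\alpha+\beta\neq1$ and $\sigma$ has infinite order, then $\cH_{3,0}\cong\cH_{2,0}\cong P_2$ and
\[
\cH_{1,0}\cong P_1\oplus\langle y^j:j\notin J_1\cup J_2\rangle,\qquad\cH_{0,0}\cong P_0\oplus\langle y^j:j\notin J_0\rangle .
\]
The last two spaces are infinite dimensional.
\item Suppose that $\beta\neq0$ and $\sigma$ has finite order $m$; equivalently, $r_1$ and $r_2$ are distinct roots of unity other than $1$. Put $N=\prod_{j=0}^{m-1}\sigma^j(x)$. Then
\[
\cH_{3,0}\cong P_2,\quad\cH_{2,0}\cong P_2\oplus(P_1\cap xR),\quad\cH_{1,0}\cong P_1\oplus NP_0,\quad\cH_{0,0}\cong P_0\oplus\KK^{\delta},
\]
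and $P_1/(P_1\cap xR)=\KK[y]$. All four spaces are infinite dimensional. If $m/m_0$, $m/m_1$, $m/m_2$ are the orders of $r_1/r_2$, $r_1$, $r_2$, then $\delta=(m+2-m_0-m_1-m_2)/2$ in case (H). In case (C) one adds the number of $l\in\{1,2\}$ with $m_l>1$.
\item If $\beta\neq0$ and $\alpha+\beta=1$, put $r=-\beta$ and let $w$ be as in Lemma \ref{lem:normal}. Then $\cH_{3,0}\cong\langle w^j:r^{j+1}=\mu\rangle$ and $\cH_{2,0}=0$. For $r\neq1$,
\[
\cH_{1,0}\cong\langle w^j:r^j\neq\mu\neq r^{j+1}\rangle,\qquad\cH_{0,0}\cong\langle w^j:r^j\neq\mu\rangle .
\]
For $r=1$, $\cH_{1,0}=0$ and $\cH_{0,0}\cong\KK[w]$.
\item If $\beta=0$, then $HH_0(A)_0\cong HH_1(A)_0\cong\KK[y]$ and $HH_2(A)_0=HH_3(A)_0=0$. The dimensions of $HH^0(A)_k,\dots,HH^3(A)_k$ are
\[
\begin{array}{l|c|l}
\alpha&k=0&k\neq0\\\hline
0&(1,\infty,0,1)&(0,\infty,0,0)\\
1&(1,0,\infty,\infty)&(0,0,0,0)\\
\text{of infinite order}&(1,1,\infty,\infty)&(0,0,1,0)\\
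\text{of order }n\geq2&(\infty,\infty,\infty,\infty)&(0,\infty,\infty,\infty)\text{ if }n\mid k,\ (0,0,1,0)\text{ if }n\nmid k .
\end{array}
\]
\end{enumerate}
\end{theorem}

Since $A$ is augmented, its cyclic homology is the sum of that of $\KK$ and of the reduced part $\rHC_\bullet(A)$.

\begin{theorem}\label{thm:cyclic}
For all parameters, $\rHC_0(A)=HH_0(A)/\KK$, $\rHC_2(A)\cong HH_3(A)$, and $\rHC_i(A)=0$ for $i\geq3$. If $\gamma=0$, then $\rHC_i(A)(t)=\chi_i$ for $i=0,1,2$, with $\mu=1$. If $\gamma\neq0$, then $\rHC_1(A)_k$ and $HH_2(A)_k$ have the same dimension for every $k$.
\end{theorem}

The next statement can be read off from Theorems \ref{thm:graded} and \ref{thm:nongraded}.

\begin{corollary}
Every derivation of $A$ is inner if and only if $\gamma\neq0$ and $\alpha+\beta=1$. The space $HH^2(A)$ vanishes if $\gamma\neq0$ and $(\alpha,\beta)$ is $(2,-1)$, $(0,1)$ or $(0,0)$. It is infinite dimensional for all other parameters.
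\end{corollary}

\section{The Hochschild complexes in special degree zero}\label{sec:zero}

In this section the parameters are arbitrary. The resolution \eqref{eq:res} yields a chain complex $C_\bullet$ computing $HH_\bullet(A)$, with differentials
\begin{align*}
\partial_1(a\otimes d+a'\otimes u)={}&ad-da+a'u-ua',\\
\partial_2(a\otimes d^2u)={}&\big(dua+uad-\alpha(uda+adu)-\beta(dau+aud)-\gamma a\big)\otimes d\\
&+(ad^2-\alpha\,dad-\beta\,d^2a)\otimes u,\\
\partial_2(a\otimes du^2)={}&(u^2a-\alpha\,uau-\beta\,au^2)\otimes d\\
&+\big(uad+adu-\alpha(dua+aud)-\beta(uda+dau)-\gamma a\big)\otimes u,\\
\partial_3(a\otimes d^2u^2)={}&-(ua+\beta au)\otimes d^2u+(ad+\beta da)\otimes du^2 .
\end{align*}
It also yields a cochain complex $C^\bullet$. We record a $1$-cochain by its values $(a,a')$ at $u,d$, and a $2$-cochain by its values $(b,b')$ at $d^2u,du^2$. Then
\[
\partial^0a=(ua-au,\,da-ad),\quad\partial^1(a,a')=(\Delta_1,\Delta_2),\quad\partial^2(b,b')=db'+\beta b'd-bu-\beta ub,
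\]
where
\begin{align*}
\Delta_1&=d^2a+a'du+da'u-\alpha(dad+a'ud+dua')-\beta(ad^2+ua'd+uda')-\gamma a',\\
\Delta_2&=dau+dua+a'u^2-\alpha(adu+uda+ua'u)-\beta(aud+uad+u^2a')-\gamma a .
\end{align*}

By \eqref{eq:pbw}, left multiplication by $u$ and right multiplication by $d$ are injective, and $A_k=u^kA_0$, $A_{-k}=A_0d^k$ for $k\geq0$. Setting $\rho(f)=ufd$, we also have $A_0=\bigoplus_{i\geq0}\rho^i(\KK[y])$.

\begin{lemma}\label{lem:A0}
There is a unique algebra endomorphism $\sigma$ of $A_0$ such that $fu=u\sigma(f)$ for all $f\in A_0$. It satisfies \eqref{eq:sigma}, the elements $x,y$ are central in $A_0$, and
\[
df=\sigma(f)d,\qquad\sigma\rho(f)=yf,\qquad\rho\sigma(f)=xf .
\]
If $\beta\neq0$, then $A_0=R$ and $\rho$ is a bijection from $R$ onto $xR$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from $A_0u\subseteq A_1=uA_0$. The relations \eqref{eq:rel} give \eqref{eq:sigma}, as well as $dx=\sigma(x)d$ and $dy=\sigma(y)d$. Hence $xy=u\sigma(y)d=yx$. For a polynomial $g$ in $x,y$ we get
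\[
g\,u^iy^jd^i=u^i\sigma^i(g)y^jd^i=u^iy^jd^i\,g,
\]
so $g$ is central in $A_0$. Next, $\rho(f)u=ufy$ and $d\rho(f)=yfd$. This proves $\sigma\rho(f)=yf$. Since $A_0=\KK[y]\oplus\rho(A_0)$, it also proves $df=\sigma(f)d$. Finally, $\rho\sigma(f)=fud=xf$. If $\beta\neq0$, then $\rho=x\sigma^{-1}$ on $R$. Thus $R$ is stable under $\rho$, and $R=A_0$.
\end{proof}

\begin{proposition}\label{prop:split}
The component of special degree zero of $C_\bullet$ is the direct sum of three complexes $A_0\to A_0$. They lie in degrees $(3,2)$, $(2,1)$, $(1,0)$, and their differentials are
\[
1+\beta\sigma,\qquad(1-\alpha\sigma-\beta\sigma^2)\rho,\qquad(1-\sigma)\rho .
\]
The same holds for $C^\bullet$, with degrees $(0,1)$, $(1,2)$, $(2,3)$ and differentials
\[
\sigma-1,\qquad(\sigma^2-\alpha\sigma-\beta)\rho,\qquad(\sigma+\beta)\rho .
\]
If $\gamma=0$, an element $f\in A_0$ has usual degree $\deg f+4$ in $C_3$ and $C_2$, degree $\deg f+2$ in $C_1$, and degree $\deg f$ in $C_0$. Its degree in $C^{3-i}$ is $4$ less than in $C_i$.
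\end{proposition}

\begin{proof}
Write $(f,g)$ for $uf\otimes d+gd\otimes u\in C_1$, and also for $uf\otimes d^2u+gd\otimes du^2\in C_2$. Lemma \ref{lem:A0} gives
\begin{gather*}
\partial_3f=\big(-(1+\beta\sigma)f,\ (1+\beta\sigma)f\big),\qquad\partial_1(f,g)=(1-\sigma)\rho(f-g),\\
\partial_2(f,g)=(h,h),\qquad h=(1-\alpha\sigma-\beta\sigma^2)\rho(f+g).
\end{gather*}
For example, the second entry of $\partial_2(f,0)$ is $\rho f-\alpha yf-\beta\sigma(yf)$. The first entry is
\[
\sigma(y)f+\rho f-2\alpha yf-\beta\sigma(yf)-\beta xf-\gamma f,
\]
and the two agree by \eqref{eq:sigma}. For $\partial_2(0,g)$ the same two expressions appear in the opposite order. The splitting comes from $C_2=\{(-f,f)\}\oplus\{(f,0)\}$ and $C_1=\{(f,f)\}\oplus\{(f,0)\}$.

For cochains, let $(f,g)$ denote $(uf,gd)\in C^1$ or $(fd,ug)\in C^2$. The same rules give
\begin{gather*}
\partial^0f=\big((1-\sigma)f,\ (\sigma-1)f\big),\qquad\partial^2(f,g)=(\sigma+\beta)\rho(g-f),\\
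\partial^1(f,g)=(h,h),\qquad h=(\sigma^2-\alpha\sigma-\beta)\rho(f+g),
\end{gather*}
and the complex splits in the same way. The degrees are clear from these parametrizations.
\end{proof}

\section{Hochschild homology and cohomology of noetherian down-up algebras}\label{sec:noeth}

Throughout this section $\beta\neq0$. We regard $\sigma$ also as an affine map of the plane, and write $R^\nu$ for its $\nu$-eigenspace in $R$. Thus $P_0=R^\mu$ and $P_2=R^{\mu/(r_1r_2)}$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item Suppose that $\gamma=0$ or $\alpha+\beta\neq1$, and take $c=0$ if $\gamma=0$. Put $\bar x=x-c$, $\bar y=y-c$, $w_1=\bar y-r_2\bar x$ and $w_2=\bar y-r_1\bar x$. Then $\sigma$ is linear in $\bar x,\bar y$, we have $\sigma(w_l)=r_lw_l$, and $R/T_jR\cong P_j$ as graded spaces.

If $r_1\neq r_2$, then $R^\nu$ has the basis $\{w_1^iw_2^j:r_1^ir_2^j=\nu\}$, and $P_1=R^{\mu/r_1}\oplus R^{\mu/r_2}$.

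If $r_1=r_2=r$, then $R^\nu$ has the basis $\{w_1^j:r^j=\nu\}$. The elements $w_1^j$ $(j\geq0)$ and $\bar xw_1^{j-1}$ $(j\geq1)$ with $r^{j+1}=\mu$ form a basis of $P_1$.
\item Suppose that $\gamma\neq0$ and $\alpha+\beta=1$, so that the roots are $1$ and $r=-\beta$. Put $v=(y-rx)/\gamma$. Put $w=y-x+\gamma/(r-1)$ if $r\neq1$, and $w=x-\gamma v(v-1)/2$ if $r=1$. Then $R=\KK[v,w]$, $\sigma(v)=v+1$, $\sigma(w)=rw$, and each $T_j$ is surjective.

The space $R^\nu$ has the basis $\{w^j:r^j=\nu\}$. Moreover, $P_1=R^\mu\oplus R^{\mu/r}$ if $r\neq1$, and $P_1=\KK[w]\oplus v\KK[w]$ if $r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas for $\sigma$ follow from \eqref{eq:sigma}. In 1, each $T_j$ preserves the homogeneous components, which are finite dimensional. If $r_1=r_2=r$, then $\sigma(\bar x)=r\bar x+w_1$, so $\sigma$ acts in degree $j$ as a single Jordan block with eigenvalue $r^j$. In 2, the operator $\sigma-\nu$ is bijective on $w^j\KK[v]$ if $r^j\neq\nu$. If $r^j=\nu$, it is surjective there and lowers the degree in $v$ by exactly one.
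\end{proof}

We begin with the nonzero special degrees.

\begin{proposition}\label{prop:k}
Let $k\geq1$. If $\gamma\neq0$ and $\alpha+\beta=1$, then $\cH_{i,k}=0$. Otherwise $\cH_{i,k}\cong W_{k,i}\oplus W_{k,i-1}$. For $\gamma=0$ this isomorphism lowers usual degrees by $k$.
\end{proposition}

\begin{proof}
Let $L=\bigoplus_{j\in\ZZ}u^jR$ be the skew Laurent ring with $fu=u\sigma(f)$. Sending $d$ to $u^{-1}x$ embeds $A$ in the domain $L$, and $A_j=L_j$ for $j\geq0$. The ring $L$ is the ring of fractions of $A$, on both sides, with respect to the powers of $u$. So it is flat on both sides and $L\otimes_AL=L$. Hence applying $L\otimes_A-\otimes_AL$ to \eqref{eq:res} gives a free bimodule resolution of $L$. In special degree $k$ the resulting complexes only involve $L_{k-1}$, $L_k$ and $L_{k+1}$. Therefore
\begin{equation}\label{eq:loc}
HH_\bullet(A)_k=HH_\bullet(L)_k,\qquad HH^\bullet(A)_k=HH^\bullet(L)_k .
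\end{equation}

We compute the right hand sides with the usual exact sequence for a crossed product by $\ZZ$,
\[
0\to L\otimes_RL\xrightarrow{\ \varphi-1\ }L\otimes_RL\to L\to0,\qquad\varphi(a\otimes b)=au\otimes u^{-1}b .
\]
To see that it is exact, identify $L\otimes_RL$ with $L[z^{\pm1}]$ by $au^j\otimes u^{-j}\mapsto az^j$; then $\varphi$ is multiplication by $z$. Let $V=\langle\dd x,\dd y\rangle$. The Koszul resolution of $R$ induces a resolution $L\otimes\Lambda V\otimes L$ of $L\otimes_RL$. Since $\sigma$ is affine, $\varphi$ lifts to the chain map $1\otimes\omega\otimes1\mapsto u\otimes\sigma(\omega)\otimes u^{-1}$. The cone of $\varphi-1$ is then a free resolution of $L$.

Let $M$ be the complex $R\otimes\Lambda V$ of differential forms, whose differential is the contraction $\iota$ given by $\iota(\dd h)=h-\sigma^k(h)$ for affine $h$. Write $L_k=u^kR$. Then $HH_\bullet(L)_k$ is the homology of the cone of $\sigma-1$ on $M$. Likewise, $HH^\bullet(L)_k$ is computed by the shifted cone of $\sigma^{-1}-1$ on the Koszul cochain complex $\Hom(\Lambda V,R)$. We have
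\[
\Hom(\Lambda^jV,R)\cong M_{2-j}\otimes(\Lambda^2V)^*,
\]
compatibly with the differentials up to sign. The last factor has usual degree $-4$, and $\sigma$ acts on it by $(r_1r_2)^{-1}$. So in both cases (H) and (C) there is an exact sequence
\[
0\to\Coker\big(\sigma-\mu\mid H_i(M)\big)\to\cH_{i,k}\to\Ker\big(\sigma-\mu\mid H_{i-1}(M)\big)\to0 .
\]

If $\gamma\neq0$ and $\alpha+\beta=1$, then $\iota(\dd v)=-k$, so $M$ is acyclic. In the other cases we claim that $H_\bullet(M)\cong\Omega_k$, compatibly with $\sigma$. For $r_1\neq r_2$ this follows from $\iota(\dd w_l)=(1-r_l^k)w_l$. Let $r_1=r_2=r$. If $r^k\neq1$, then $\iota(V)=\langle\bar x,\bar y\rangle$ and the homology is $\KK$. If $r^k=1$, then $\iota(\dd w_1)=0$ and $\iota(\dd\bar x)=-kr^{-1}w_1$. The homology is $R/(w_1)\otimes\Lambda(\dd w_1)$, and $\sigma$ multiplies both $\dd w_1$ and the class of $\bar x$ by $r$. This proves the claim. As $\sigma$ is diagonal on $\Omega_k$, the proposition follows.
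\end{proof}

We now pass to special degree zero. Up to nonzero scalars, the operators of Proposition \ref{prop:split} are $T_2$, $T_1\rho$ and $T_0\rho$, in both cases (H) and (C). For $j=0,1$ put
\[
Z_j=P_j\cap xR,\qquad Y_j=R/T_j(xR),\qquad Q_j=\Coker\big(P_j\to R/xR=\KK[y]\big).
\]
Since $\rho(R)=xR$, we obtain
\begin{equation}\label{eq:zero}
\cH_{3,0}\cong P_2,\qquad\cH_{2,0}\cong R/T_2R\oplus Z_1,\qquad\cH_{1,0}\cong Y_1\oplus Z_0,\qquad\cH_{0,0}\cong Y_0 .
\end{equation}
If $\gamma=0$, usual degrees are raised by $4$ on $P_2$ and $R/T_2R$, by $2$ on $Z_1$ and $Y_1$, and by $0$ on $Z_0$ and $Y_0$. There are also exact sequences
\begin{equation}\label{eq:snake}
0\to Q_j\xrightarrow{\ T_j\ }Y_j\to R/T_jR\to0 .
\end{equation}
It remains to find $Z_j$ and $Q_j$.

Let $\ell_j$ be the line $\sigma^j(x)=0$, and let $m\leq\infty$ be the number of distinct lines among the $\ell_j$. If $\gamma=0$, Lemma \ref{lem:normal} shows that $m$ is the order of $r_1/r_2$ when $r_1\neq r_2$, and that $m=\infty$ when $r_1=r_2$. If $\gamma\neq0$, then $x,\sigma(x),\sigma^2(x)$ is a basis of the space of affine functions, which contains $1$. So $\sigma^j(x)\in\KK x$ forces $\sigma^j=1$, and $m$ is the order of $\sigma$. By Lemma \ref{lem:normal}, this order is finite exactly when $r_1,r_2$ are distinct roots of unity other than $1$. Whenever $m$ is finite, $N=\prod_{j=0}^{m-1}\sigma^j(x)$ satisfies $\sigma(N)=r_1^mN$.

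The space $P_1$ has a geometric meaning. A form $\eta=f\,\dd x+g\,\dd y$ satisfies $\sigma(\eta)=\mu\eta$ if and only if $f=\beta\mu^{-1}\sigma(g)$ and $T_1g=0$. Thus $\eta\mapsto g$ identifies the $\mu$-eigenspace of $1$-forms with $P_1$. The map $P_1\to\KK[y]$ becomes the pull-back to $\ell_0$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item $Z_0=N\,R^{\mu/r_1^m}$ if $m<\infty$, and $Z_0=0$ if $m=\infty$.
\item If $\gamma=0$, then $Z_1$ corresponds to the space of forms $R^{\mu/(r_1r_2)}(x\,\dd y-y\,\dd x)\oplus\dd Z_0$.
\item If $\gamma\neq0$ and $m=\infty$, then $Z_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvector divisible by $x$ is divisible by every $\sigma^j(x)$. This gives 1.

For 2, contraction with the Euler vector field commutes with $\sigma$ and sends $\eta$ to $xf+yg$. This polynomial lies in $xR$ if and only if $g$ does. So contraction maps $Z_1$ to $Z_0$. By Euler's identity it maps $\dd Z_0$ bijectively onto $Z_0$. Its kernel on all $1$-forms is $R(x\,\dd y-y\,\dd x)$, and $\sigma$ multiplies $x\,\dd y-y\,\dd x$ by $r_1r_2$.

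For 3, let $\eta\neq0$ be an eigenform whose pull-back to $\ell_0$ is zero. Then its pull-back to every $\ell_j$ is zero. As in 1, $\eta$ is not divisible by $x$, so it is the zero covector at only finitely many points of $\ell_0$. On the other hand, it is the zero covector wherever $\ell_0$ meets another $\ell_j$. Hence infinitely many $\ell_j$ pass through a single point $p$ of $\ell_0$, possibly at infinity.

Let $\theta_p$ be the radial vector field with centre $p$, or a constant field in the direction $p$ if $p$ is at infinity. The polynomial $\eta(\theta_p)$ vanishes on infinitely many lines, so it is zero. Since $\eta$ is an eigenform, $\eta(\theta_{\sigma p})=0$ as well. If $\sigma p\neq p$, these two fields are generically independent, which forces $\eta=0$. So $\sigma p=p$, and $p$ lies on every $\ell_j$. This contradicts the linear independence of $x,\sigma(x),\sigma^2(x)$.
\end{proof}

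\begin{proof}[Proof of Theorem \ref{thm:graded} for $\beta\neq0$]
By Lemma \ref{lem:normal}, $R^\nu(t)=\varepsilon_0(\nu)$. Hence $P_2$ and $R/T_2R$ both have series $t^{-4}\lambda$. Lemma \ref{lem:Z} gives $Z_0(t)=\kappa$ and $t^2Z_1(t)=\kappa+\lambda$. The graded exact sequence $0\to Z_j\to xR\to R\to Y_j\to0$ gives $Y_j(t)=Z_j(t)+1/(1-t^2)$. By \eqref{eq:zero}, the series of $\cH_{0,0},\dots,\cH_{3,0}$ are
\[
\frac1{1-t^2}+\kappa,\qquad\frac{t^2}{1-t^2}+2\kappa+\lambda,\qquad\kappa+2\lambda,\qquad\lambda .
\]
Adding the contributions of the special degrees $\pm k$ from Proposition \ref{prop:k} gives the result.
\end{proof}

For $\gamma\neq0$ we still need the spaces $Q_j$.

\begin{proposition}\label{prop:Qinf}
Suppose that $\gamma\neq0$, $\alpha+\beta\neq1$ and $m=\infty$. Then $\{y^j:j\notin J_0\}$ gives a basis of $Q_0$, and $\{y^j:j\notin J_1\cup J_2\}$ gives a basis of $Q_1$.
\end{proposition}

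\begin{proof}
It suffices to show that the images of $P_0$ and $P_1$ in $\KK[y]$ have bases whose degrees are distinct and run over $J_0$ and $J_1\cup J_2$, respectively. Modulo $x$, the elements $w_1,w_2$ are monic of degree one in $y$, and $\bar x=-c\neq0$. If $r_1=r_2$, the bases of Lemma \ref{lem:normal} have the required property, because $r_1\neq1$ makes $J_1$ and $J_2$ disjoint.

Let $r_1\neq r_2$ and $\Sigma=\{(i,j)\in\NN_0^2:r_1^ir_2^j=\mu\}$. As $(i,j)$ runs over $\Sigma$, the monomials $w_1^iw_2^j$ form a basis of $P_0$. Omitting those with a negative exponent, the monomials $w_1^{i-1}w_2^j$ and $w_1^iw_2^{j-1}$ form a basis of $P_1$, and the $w_1^{i-1}w_2^{j-1}$ form a basis of $P_2$. Modulo $x$, the difference $w_1^{i-1}w_2^j-w_1^iw_2^{j-1}$ is a nonzero multiple of $w_1^{i-1}w_2^{j-1}$. So it is enough to prove that $i+j$ is injective on $\Sigma$ and that $J_1\cap J_2=\emptyset$.

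The lattice $\Gamma=\{(i,j)\in\ZZ^2:r_1^ir_2^j=1\}$ has rank at most one, and it contains none of $(1,0)$, $(0,1)$, $(1,-1)$. If either assertion failed, $\Gamma$ would contain a nonzero vector with coordinate sum $0$ or $1$. Then every nonzero vector of $\Gamma$ would have coordinates of strictly opposite signs. For $\mu=1$ this gives $\Sigma=\{(0,0)\}$. For $\mu=r_1r_2$, the set $\Sigma$ then consists of $(1,1)$ and at most one other point, which lies on an axis and has coordinate sum at least $3$. In both cases the two assertions hold, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Qfin}
Suppose that $\gamma\neq0$ and $m<\infty$. Then $Q_1=0$, and $\dim Q_0$ is the number $\delta$ of Theorem \ref{thm:nongraded}.
\end{proposition}

\begin{proof}
Rescale $w_1,w_2$ so that $\ell_0$ is the line $w_1+w_2=1$. The group $G=\langle\sigma\rangle\cong\ZZ/m$ acts diagonally on the plane, and it permutes the lines $\ell_j$ simply transitively. For $i=0,1$, let $F^i$ be the cokernel of the pull-back map from the $i$-forms on the plane to the direct sum of the spaces of $i$-forms on the $m$ lines. Since $\mu^m=1$, the space $Q_i$ is the $\mu$-eigenspace of $F^i$.

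The $R$-module $F^i$ has finite length and is supported at the points lying on more than one line. The orbit of such a point $p$ contributes to $Q_i$ the subspace of the stalk $F^i_p$ on which the stabilizer of $p$ acts through the character $\sigma^j\mapsto\mu^j$.

Let $G_0,G_1,G_2$ be the subgroups of $\ZZ/m$ defined by $r_1^j=r_2^j$, by $r_1^j=1$ and by $r_2^j=1$. They have orders $m_0,m_1,m_2$, and any two of them meet trivially. For $j\neq0$, the line $\ell_j$ has equation $r_1^jw_1+r_2^jw_2=1$. It is parallel to $\ell_0$ if $j\in G_0$. It meets $\ell_0$ at $(1,0)$ if $j\in G_1$, at $(0,1)$ if $j\in G_2$, and off the axes otherwise.

\emph{Points off the axes.} These have trivial stabilizer. Suppose that such a point $p=(a,b)\in\ell_0$ lies on a second line. Then $a,b\in\mathbb Q(r_1,r_2)$, and we embed this field in $\mathbb C$. If $p\in\ell_j$, then $z=r_1^ja$ satisfies $|z|=|a|$ and $|1-z|=|b|$. There are at most two such $z$, and $z$ determines $j$. So $p$ lies on exactly two lines, and its orbit meets $\ell_0$ in exactly two points. The number of these orbits is therefore
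\[
\tfrac12\big(m-|G_0\cup G_1\cup G_2|\big)=\tfrac12(m+2-m_0-m_1-m_2).
\]
At a crossing of two lines, $F^0_p$ has dimension one and $F^1_p=0$.

\emph{Points on the axes.} By symmetry we consider $p=(1,0)$, with $m_1>1$. Its stabilizer $G_1$ permutes the lines through $p$ simply transitively. So its contribution is the cokernel of the pull-back to $\ell_0$ of the germs at $p$ on which $G_1$ acts through $\mu$. Note that $w_1$ is a $G_1$-invariant function which restricts to a coordinate on $\ell_0$.

In case (H), the germs $f(w_1)$ and $f(w_1)\,\dd w_1$ show that both cokernels vanish. In case (C), the character is the one by which $G_1$ acts on $w_2$, and it is nontrivial. The germs $f(w_1)\,\dd w_2$ show that the cokernel vanishes for $i=1$. For $i=0$ the relevant germs all vanish at $p$, and they include the $f(w_1)w_2$. So that cokernel has dimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nongraded} for $\beta\neq0$]
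The nonzero special degrees are given by Proposition \ref{prop:k}. Parts 1 and 2 follow from \eqref{eq:zero}, \eqref{eq:snake}, Lemmas \ref{lem:normal} and \ref{lem:Z}, and Propositions \ref{prop:Qinf} and \ref{prop:Qfin}. In part 1, $Y_j\cong P_j\oplus Q_j$ is infinite dimensional because $P_j$ and $Q_j$ cannot both be finite dimensional. In part 2, every $P_j$ is infinite dimensional because $\mu$ belongs to the finite group generated by $r_1$ and $r_2$.

In part 3 we have $Z_0=Z_1=0$ and $R/T_jR=0$, so $Y_j\cong Q_j$. If $r\neq1$, then $w$ restricts to a coordinate on $\ell_0$, and the $Q_j$ are read off from Lemma \ref{lem:normal}. If $r=1$, then $v$ and $w$ restrict to polynomials of degrees one and two. Hence $\KK[y]=\KK[w]\oplus v\KK[w]$, which gives $Q_1=0$ and $Q_0\cong v\KK[w]$.
\end{proof}

\section{Hochschild homology and cohomology of non noetherian down-up algebras}\label{sec:non}

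Throughout this section $\beta=0$. The subalgebra $H=\KK[y]$ is stable under $\sigma$. Let $\tau$ be the restriction of $\sigma$ to $H$, and put
\[
y_j=\tau^j(y)=\alpha^jy+\gamma(1+\alpha+\dots+\alpha^{j-1}).
\]
On $A_0=\bigoplus_i\rho^i(H)$, Lemma \ref{lem:A0} gives
\begin{equation}\label{eq:slots}
y_j\rho^i(h)=\rho^i(y_{i+j}h),\qquad\sigma\rho^{i+1}(h)=\rho^i(y_ih)\qquad(h\in H).
\end{equation}
Looking at the highest component, we deduce two facts.
\begin{itemize}
\item[(a)] The map $\sigma$ is locally nilpotent on $A_0/H$.
\item[(b)] For $h\in H$, the map $f\mapsto\rho(f)-hf$ is injective, and its image is a complement of $H$ in $A_0$.
\end{itemize}
In positive special degrees we use the following rules, valid for $f\in A_0$ and $j\geq0$:
\[
u^jf\cdot u=u^{j+1}\sigma(f),\qquad u^{j+1}f\cdot d=u^j\rho(f),\qquad d\cdot u^{j+1}f=u^jy_jf .
\]
For a fixed $k\geq1$ we put $\xi=y-y_k$, so that $\tau(\xi)=\alpha\xi$. If $\gamma\neq0$ and $\alpha=1$, then $\xi=-k\gamma$. Otherwise $\xi=(1-\alpha^k)(y-c)$ and $\tau(y-c)=\alpha(y-c)$, where $c=0$ if $\gamma=0$.

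\begin{proposition}\label{prop:nonhom}
We have $HH_0(A)_0\cong HH_1(A)_0\cong H$ and $HH_2(A)_0=HH_3(A)_0=0$. If $\gamma=0$, the two nonzero spaces have series $1/(1-t^2)$ and $t^2/(1-t^2)$. Moreover, the statement of Proposition \ref{prop:k} holds in case (H).
\end{proposition}

\begin{proof}
The three operators of Proposition \ref{prop:split} are $1$, $\rho-\alpha y$ and $\rho-y$. So the assertions on special degree zero follow from (b).

Let $k\geq1$. Left multiplication by $u$ is a bijection $A_k\to A_{k+1}$. Hence $\partial_3$ is injective, and its image is a complement of $A_{k-1}\otimes du^2$ in $(C_2)_k$. We may cancel $C_3$ against this image. Write the elements of $(C_1)_k$ as
\[
[f,g]=u^{k+1}f\otimes d+u^{k-1}(\rho f+g)\otimes u .
\]
The rules above give
\[
\partial_2(u^{k-1}g\otimes du^2)=[(1-\alpha\sigma)g,\ \xi g],\qquad\partial_1[f,g]=u^k\big(\xi f-(1-\sigma)g\big).
\]
This is the cone of $1-\sigma$ on the complex $A_0\,\dd y\to A_0$, $f\,\dd y\mapsto\xi f$, where $\sigma(\dd y)=\alpha\,\dd y$. By (a), we may replace $A_0$ by $H$ without changing the homology of the cone. The complex $H\,\dd y\to H$ is acyclic if $\gamma\neq0$ and $\alpha=1$. Otherwise its homology is $\KK$ when $\alpha^k\neq1$, and $H\oplus H\,\dd y$ when $\alpha^k=1$. In both cases this is $\Omega_k$, and we conclude as in Proposition \ref{prop:k}.
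\end{proof}

\begin{proposition}\label{prop:noncoh0}
We have $HH^0(A)_0=\Ker(\tau-1)$ and $HH^1(A)_0\cong\Coker(\tau-1)\oplus U$. The space $U$ and the higher cohomology are as follows.
\begin{enumerate}
\item If $\alpha\neq0$, then $U=\{f\in H:\tau(yf)=\alpha yf\}$. The space $HH^2(A)_0$ is infinite dimensional, and $HH^3(A)_0$ has the basis $\{u^id^i:i\geq0\}$.
\item If $\alpha=0\neq\gamma$, then $U=(y-\gamma)H$, $HH^2(A)_0=0$ and $HH^3(A)_0=\KK$.
\item If $\alpha=\gamma=0$, then $U=A_0$ and $HH^3(A)_0\cong\KK\oplus\rho(A_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators of Proposition \ref{prop:split} are $\sigma-1$, $f\mapsto(\sigma-\alpha)(yf)$ and $f\mapsto yf$. By (a), the first has the same kernel and cokernel as $\tau-1$. Let $U$ be the kernel of the second. The third acts on $\rho^i(H)$ as multiplication by $y_i$. This gives $HH^3(A)_0$ in all cases, and shows that the third operator is injective in cases 1 and 2.

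In case 1, $\sigma-\alpha$ is bijective on $A_0/H$. So the second operator is injective on $A_0/H$, with infinite dimensional cokernel, and the claims follow. In case 2, the second operator sends $f_0+\rho(f_1)$, with $f_0,f_1\in H$, to $\gamma f_0(\gamma)+\gamma yf_1$. It maps $\rho^{i+1}(H)$ bijectively onto $\rho^i(H)$ for $i\geq1$. So it is surjective with kernel $(y-\gamma)H$. In case 3 it is zero.
\end{proof}

\begin{proposition}\label{prop:noncohk}
Let $k\geq1$. Then $HH^0(A)_k=0$.
\begin{enumerate}
\item If $\alpha\neq0$, then
\[
HH^1(A)_k\cong\{f\in H:\xi f=0\},\qquad HH^2(A)_k\cong H/\xi H\oplus HH^3(A)_k .
\]
The space $HH^3(A)_k$ has the basis $\{u^{k+i}d^i:i\geq1\}$ if $y_k\in\KK y$, and it vanishes otherwise.
\item If $\alpha=0\neq\gamma$, then $HH^1(A)_k\cong H$ and $HH^2(A)_k=HH^3(A)_k=0$.
\item If $\alpha=\gamma=0$, then $HH^1(A)_k\cong A_0$ and $HH^3(A)_k\cong u^k\rho(A_0)$.
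\end{enumerate}
If $\gamma=0$, the class in $HH^1(A)_k$ corresponding to $f$ has usual degree $k+\deg f$.
\end{proposition}

\begin{proof}
Write the cochains of degrees $0,1,2,3$ as $u^kf$, $(u^{k+1}f,u^{k-1}g)$, $(u^{k-1}b,u^{k+1}b')$ and $u^kf$, and omit the powers of $u$. For a $1$-cochain put $e=y_kf+\sigma g$, so that $u^ke=da+a'u$. The differentials become
\begin{align*}
\partial^0f&=\big((1-\sigma)f,\ (y_{k-1}-\rho)f\big),\\
\partial^1(f,g)&=\big((y_{k-1}-\alpha\rho)e+\xi g,\ (\sigma-\alpha)e-\alpha\xi f\big),\\
\partial^2(b,b')&=y_kb'-\sigma b .
\end{align*}
By (b), $\partial^0$ is injective. Cancelling $C^0$ against its image, we may restrict to the $1$-cochains with $g\in H$.

\emph{Case 1.} Consider the subcomplex $D$ with
\[
D^1=H\oplus H,\qquad D^2=(H\oplus\rho H)\oplus H,\qquad D^3=H .
\]
Write $b=b_0+\rho(b_1)$. Since $\tau$ is bijective, $H^3(D)=0$, and the $2$-cocycles of $D$ are freely parametrized by $(b_1,b')$. For the same reason $(f,e)$ are coordinates on $D^1$. In these coordinates
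\[
\partial^1(f,e)=\big(-\alpha e,\ (\tau-\alpha)e-\alpha\xi f\big).
\]
Hence $H^1(D)$ and $H^2(D)$ are the kernel and the cokernel of multiplication by $\xi$ on $H$.

In the quotient by $D$, write $f=\rho(f^+)$ and $b=\rho(\tilde b)$. Then $f$, $\tilde b$, $b'$ and the $3$-cochains all range over $A_0/H$. The map $f\mapsto f^+$ is locally nilpotent on $A_0/H$, so $f\mapsto\hat f=y_{k+1}f^+-\alpha f$ is bijective. By \eqref{eq:slots}, the differentials of the quotient are
\[
\hat f\mapsto(\tilde b,b')=(y_k\hat f,\ y\hat f),\qquad(\tilde b,b')\mapsto y_kb'-y\tilde b .
\]
So the quotient is the direct sum, over $i\geq1$, of the Koszul complexes of $(y_i,y_{i+k})$ on $H$, placed in degrees $1,2,3$. If $y_k\notin\KK y$, they are all acyclic. If $y_k\in\KK y$, each has cohomology $0,\KK,\KK$. The long exact sequence gives the result.

\emph{Case 2.} Here $y_k=\gamma$. So $\partial^2$ is surjective, the $2$-cocycles are freely parametrized by $b$, and $(e,g)\in A_0\oplus H$ are coordinates for the $1$-cochains. It remains to study the map $(e,g)\mapsto b=y_{k-1}e+(y-\gamma)g$. Multiplication by $y_{k-1}$ is bijective on $\rho(A_0)$, and $y_{k-1}$ is coprime to $y-\gamma$ in $H$. So this map is surjective, with kernel isomorphic to $H$.

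\emph{Case 3.} Here $e=g(0)$ and $\partial^1(f,g)=(y_{k-1}g(0)+yg,\ g(0))$. This vanishes exactly when $g=0$. The image of $\partial^2$ is $\sigma(A_0)=H$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:graded} and \ref{thm:nongraded} for $\beta=0$]
The statements on homology follow from Proposition \ref{prop:nonhom}.

Let $\gamma=0$ and $\alpha\neq0$. The spaces $\Ker(\tau-1)$, $\Coker(\tau-1)$ and $U$ all have series $1/(1-t^{2n})$. For $k\geq1$, the space $HH^1(A)_k$ has series $t^k/(1-t^2)$ if $\alpha^k=1$, and it is zero otherwise. The series of $HH^3(A)_0$ and $HH^3(A)_k$ are $t^{-4}/(1-t^2)$ and $t^{k-2}/(1-t^2)$. Summing over all special degrees gives the formulas for $HH^0$, $HH^1$ and $HH^3$. For $\alpha=\gamma=0$ they follow from part 3 of Propositions \ref{prop:noncoh0} and \ref{prop:noncohk}, since $\sum_{k\in\ZZ}t^{|k|}A_0(t)=A(t)$. In both cases $HH^2$ is then determined by the Euler characteristic of $C^\bullet$, which is
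\[
(1-2t^{-1}+2t^{-3}-t^{-4})A(t)=-t^{-4}.
\]

Let $\gamma\neq0$. If $\alpha=1$, then $\tau-1$ is surjective with kernel $\KK$, and $U=0$. If $\alpha\neq1$, then $\tau$ is diagonal in the basis $(y-c)^j$, and $c\neq0$. It follows that $U=0$ if $\alpha$ has infinite order, and that $U$ is infinite dimensional if $\alpha$ has finite order $n\geq2$. Finally, for $\alpha\neq0$, the conditions $y_k\in\KK y$ and $\xi=0$ are both equivalent to $\alpha^k=1\neq\alpha$. The table now follows from Propositions \ref{prop:noncoh0} and \ref{prop:noncohk}.
\end{proof}

\section{Cyclic homology}\label{sec:cyclic}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Suppose first that $\gamma=0$. As in \cite{CHS}, we use Goodwillie's theorem \cite{Go85}, \cite[Theorem 4.1.13]{Lo}. For a connected graded algebra in characteristic zero, it provides exact sequences
\[
0\to\rHC_{i-1}(A)\to\overline{HH}_i(A)\to\rHC_i(A)\to0 .
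\]
They respect both gradings. By Theorem \ref{thm:graded}, they give $\rHC_i(A)(t)=\chi_i$ for $i\leq2$ and $\rHC_i(A)=0$ for $i\geq3$. By Propositions \ref{prop:k} and \ref{prop:nonhom}, they also give $\rHC_i(A)_{\pm k}\cong W_{k,i}$ for $k\geq1$.

For arbitrary $\gamma$, filter $A$ by the length of words. By \eqref{eq:pbw}, the associated graded algebra is $A(\alpha,\beta,0)$. The induced filtration on the cyclic complex of the augmentation ideal is exhaustive and bounded below. Hence $\rHC_i(A)=0$ for $i\geq3$. Connes' exact sequence then gives
\[
\rHC_2(A)\cong HH_3(A),\qquad\rHC_1(A)\cong\Ker\big(B:HH_2(A)\to HH_3(A)\big),
\]
where $B$ is Connes' operator. This finishes the proof in every special degree in which $HH_3(A)$ vanishes. So we may assume that $\beta\gamma\neq0$.

Let $k\geq1$ be such that $HH_3(A)_k\neq0$. Then $\alpha+\beta\neq1$ and $|S_k|=2$, so $W_{k,1}$ and $HH_2(A)_k$ are infinite dimensional. By \eqref{eq:loc} and Connes' sequence, $HC_\bullet(A)_k\cong HC_\bullet(L)_k$. The coordinates $\bar x,\bar y$ identify $L$ with the corresponding ring for $A(\alpha,\beta,0)$. Hence $\rHC_1(A)_k\cong W_{k,1}$, which is infinite dimensional. Negative $k$ follow by symmetry.

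Consider finally special degree zero. Let $\varrho_1,\varrho_2$ be the two relations \eqref{eq:rel}, each written as left side minus right side. In the free algebra,
\[
xy-yx=u\varrho_1-\varrho_2d .
\]
So the comparison map from the Koszul resolution of $R$ to \eqref{eq:res} sends $\dd x\wedge\dd y$ to $\pm(u\otimes d^2u\otimes1-1\otimes du^2\otimes d)$. In the notation of Proposition \ref{prop:split}, the class $f\,\dd x\wedge\dd y\in HH_2(R)$ therefore goes to the class of $\pm(\sigma f,-\sigma f)$. Thus the image of $HH_2(R)$ in $HH_2(A)_0$ is the summand $R/T_2R$ of \eqref{eq:zero}. Since $B$ is natural and $HH_3(R)=0$, we get
\[
R/T_2R\subseteq\rHC_1(A)_0\subseteq R/T_2R\oplus Z_1=HH_2(A)_0 .
\]
If $m=\infty$, then $Z_1=0$ and equality holds throughout. If $m<\infty$, then $R/T_2R\cong P_2$ is infinite dimensional, so all three spaces have countably infinite dimension.
\end{proof}

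\end{document}
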